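\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{asa}{Assumptions a}
\newtheorem*{asb}{Assumptions b}
\newtheorem*{asc}{Assumption c}
\newtheorem*{asd}{Assumptions d}
\newtheorem*{ase}{Assumptions e}
\newtheorem*{asf}{Assumption f}
\newtheorem*{asg}{Assumptions g}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sd}{\mathbb S_d}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
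\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\hB}{\widehat{\mathcal B}}
\newcommand{\bG}{\boldsymbol G}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator*{\argmin}{arg\,min}
\allowdisplaybreaks

\title{Self-weighted moment estimation for heavy-tailed\\ multivariate COGARCH(1,1) processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a self-weighted moment estimator for the multivariate COGARCH(1,1) process observed on a fixed grid, and prove that it is strongly consistent and $\sqrt n$-asymptotically normal. If the driving L\'evy process has a Brownian component, or belongs to a large class of pure jump processes, no moment of the stationary volatility or of the returns is required. Earlier results need more than eight moments of the returns, even in dimension one. Neither mixing nor irreducibility is assumed. Under explicit spectral conditions we prove that the full parameter matrices, up to one unavoidable sign, and the fourth moment of the L\'evy measure are identified, and that the Jacobian has full rank. The same arguments remove the mixing assumption from the limit theorem of do R\^ego Sousa and Stelzer for the unweighted estimator.
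\end{abstract}

\noindent{\em AMS 2020 Subject Classifications:} primary: 62M05, 62F12; secondary: 60G51, 62M10.\\
{\em Keywords: continuous time GARCH, heavy tails, self-weighting, conditional moment restrictions, identifiability, L\'evy process}

\section{Introduction}

GARCH type models produce power tails from light-tailed noise. This is one reason for their use in finance, but it is an obstacle to inference by moments, since the moments required by the asymptotic theory are infinite on a large part of the parameter space. In discrete time one can turn to quasi-likelihood, because the volatility is a function of the past returns. For the COGARCH process of Kl\"uppelberg, Lindner and Maller \cite{KLM} and its multivariate version, the MUCOGARCH process of Stelzer \cite{S}, this is no longer so. Here one observes
\begin{equation}\label{eq:ret}
\bG_i=\int_{(i-1)\Delta}^{i\Delta}V_{s-}^{1/2}\dd L_s,\qquad i=1,\dots,n,
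\end{equation}
with $\Delta>0$ fixed. The volatility $V$, which has matrix parameters $A,B,C$, depends on the unobserved individual jumps of the L\'evy process $L$.

In dimension one, asymptotic normality is known for the method of moments \cite{HKLZ}, for prediction based estimating functions \cite{BN} and for indirect inference \cite{SHK}. In each case the returns must have more than eight moments. The recent quasi-likelihood theory of Kallsen and Richert \cite{KR} for partially observed polynomial processes is also built on unconditional moments.

In dimension $d\ge2$, the best result we know is that of do R\^ego Sousa and Stelzer \cite[Theorem 5.5 and Corollary 5.17]{SS}. They obtain asymptotic normality of a generalized method of moments (GMM) estimator under three kinds of hypotheses. The returns must have more than eight moments, which could not be verified for their second simulation design or for their fitted model. The returns must be exponentially mixing, and the irreducibility behind this has been established when the jump part of $L$ is compound Poisson \cite{SV}. Finally, their identifiability result requires $A_{kl}>0$, $A_{kl}\ne A_{lk}$ and $B_{kl}=B_{lk}$ for some $k\ne l$, which excludes every symmetric $A$.

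Our main result, Theorem~\ref{th:main}, dispenses with all three. Suppose, for instance, that $L$ satisfies the assumptions of \cite{SS} and has a Brownian component. Then our estimator is asymptotically normal for every stationary ergodic solution, however heavy its tails are. The matrices $A$ and $B$ need no special structure, and the fourth moment of the L\'evy measure, which is taken as known in \cite{SS}, can be estimated as well. Two spectral conditions remain. One excludes aliasing and holds for small $\Delta$. The other excludes at most finitely many values of the Brownian variance, and it cannot be omitted from the theorem. Both are void for $d=1$, so that we cover the whole stationarity region of the COGARCH(1,1) process. To our knowledge this too is new. Theorem~\ref{th:unw} gives the corresponding improvement for the estimator of \cite{SS} itself.

We weight each block of returns by a function of the returns preceding it. This is the self-weighting idea of Ling \cite{L}, see also \cite{ZL,CLL}, where it is used for models whose volatility can be computed from the data. In our model past returns give no pathwise bound on the volatility, and we use small ball estimates instead. We then eliminate the latent volatility from conditional moments at several horizons, as Meddahi and Renault \cite{MR} do for conditional variances. These moments are computed as for polynomial processes \cite{CKT}. The main work lies in the small ball estimates and in showing that the resulting restrictions identify the parameters.

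Sections~\ref{s:pre} and~\ref{s:model} contain the notation and the model. The conditional moments are given in Section~\ref{s:mom}. In Section~\ref{s:est} we define the estimator, prove a limit theorem under general conditions and then verify these conditions. Section~\ref{s:ex} has examples. The proofs for Sections~\ref{s:model} and~\ref{s:mom}, and the small ball estimate for pure jump noise, are in the appendix.

\section{Preliminaries}\label{s:pre}

\subsection{Notation}

The space $\Sd$ of real symmetric $d\times d$ matrices has dimension $m=d(d+1)/2$. It carries the scalar product $\langle U,W\rangle=\tr(UW)$ and the order $\preceq$ given by the positive semidefinite cone $\Sd^+$, whose interior is $\Sd^{++}$. Scalar products are extended bilinearly to complex arguments. We write $\|\cdot\|$ for Euclidean norms, $\|\cdot\|_2$ for operator norms, $*$ for adjoints and $\spec$ for spectra. An operator is \emph{stable} if its eigenvalues have negative real parts. For a $d\times d$ matrix $F$ we put $\cL_FU=FU+UF^*$, $U\in\Sd$. Taking $U=xx^*$ shows that $\cL_F=0$ only for $F=0$. If $F$ is stable, so is $\cL_F$.

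For $U,W\in\Sd$, the symbol $U\otimes W$ denotes the operator $Z\mapsto\langle W,Z\rangle U$ on $\Sd$. An operator $Q$ on $\Sd$ is identified with the array $(Q_{ijkl})$, symmetric in $(i,j)$ and in $(k,l)$, for which $(QZ)_{ij}=\sum_{k,l}Q_{ijkl}Z_{kl}$. The average of this array over all permutations of the four indices is $\cS Q$. The self-adjoint operators on $\Sd$ form the space $\mathbb T$. We set $J_j=((j-1)\Delta,j\Delta]$. Dots are time derivatives, and $c$ is a generic positive constant.

\subsection{L\'evy processes}

Throughout, $L$ is an $\R^d$-valued L\'evy process with respect to a filtration $(\cF_t)$ satisfying the usual conditions. Its L\'evy measure is $\nu$, its jumps are $\Delta L_s$, and $[L,L]^{\mathfrak d}_t=\sum_{s\le t}\Delta L_s\Delta L_s^*$. If $p\ge1$ and $\E\|L_1\|^{2p}<\infty$, then for predictable matrix-valued $Z$ and fixed $t$,
\begin{equation}\label{eq:kunita}
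\E\sup_{s\le t}\Big\|\int_0^sZ_u\dd L_u\Big\|^{2p}\le c\int_0^t\E\|Z_u\|^{2p}\dd u ,
\end{equation}
see \cite[Chapter V, Theorem 66]{P}.

\section{The MUCOGARCH process}\label{s:model}

\begin{definition}[{\cite[Definition 3.1]{S}}]
For real $d\times d$ matrices $A,B$ and $C\in\Sd^{++}$, the MUCOGARCH process is given by $G_0=0$, an $\cF_0$-measurable $Y_0\in\Sd^+$, and
\[
\mathrm dG_t=V_{t-}^{1/2}\dd L_t,\qquad V_t=C+Y_t,\qquad
\mathrm dY_t=\cL_BY_{t-}\dd t+AV_{t-}^{1/2}\dd[L,L]^{\mathfrak d}_t\,V_{t-}^{1/2}A^* .
\]
\end{definition}

By \cite[Theorems 3.2, 3.6 and 4.4]{S} there is a unique solution, both $(G,Y)$ and $Y$ are time homogeneous Markov processes, and
\begin{equation}\label{eq:volt}
Y_t=e^{tB}Y_0e^{tB^*}+\sum_{0<s\le t}b_{s,t}b_{s,t}^*,\qquad b_{s,t}=e^{(t-s)B}AV_{s-}^{1/2}\Delta L_s .
\end{equation}
We write $\PP_v$ and $\E_v$ when $V_0=v\succeq C$. Constants never depend on $v$. The next lemma shows that conditional moments exist whatever the tails of a stationary law may be.

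\begin{lemma}\label{le:bounds}
Fix $t>0$.
\begin{enumerate}[label=(\alph*)]
\item Under $\PP_v$ we have $\tr V_s\ge c\tr v$ for all $s\le t$.
\item If $\bar p\ge1$ and $\E\|L_1\|^{2\bar p}<\infty$, then $\E_v\sup_{s\le t}\big((\tr V_s)^p+\|G_s\|^{2p}\big)\le c(\tr v)^p$ for $0\le p\le\bar p$.
\end{enumerate}
\end{lemma}

\section{Conditional second-order structure of ``squared returns''}\label{s:mom}

The following conditions are (a.1)--(a.5) of \cite{SS}, written in terms of the characteristic triplet. They are in force from now on.

\begin{asa}[L\'evy process]\mbox{}
\begin{enumerate}[label=(a.\arabic*)]
\item $\E\|L_1\|^4<\infty$ and $\E L_1=0$.
\item The Brownian part of $L$ has covariance $\sigma_WI_d$ with $\sigma_W\ge0$, and $\int xx^*\nu(\mathrm dx)=\sigma_LI_d$ with $\sigma_L>0$. We put $\sigma=\sigma_W+\sigma_L$.
\item $\int x_ix_jx_k\,\nu(\mathrm dx)=0$ for all $i,j,k$.
\item For some $\rho>0$ and all $i,j,k,l$, $\int x_ix_jx_kx_l\,\nu(\mathrm dx)=\rho(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})$.
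\end{enumerate}
\end{asa}

Given $(A,B,C,\rho)$, define $\beta=-\cL_BC$ and, for $U\in\Sd$ and $Q\in\mathbb T$,
\[
\cA U=AUA^*,\qquad \cB=\cL_B+\sigma_L\cA,\qquad \cC Q=\cB Q+Q\cB^*+3\rho\,\cA(\cS Q)\cA^* .
\]
On $\R\times\Sd$ and on $\mathbb H=\R\times\Sd\times\mathbb T$, respectively, let
\[
\hB(a,M)=(0,\cB M+a\beta),\qquad \cM(a,M,Q)=(0,\ \cB M+a\beta,\ \cC Q+\beta\otimes M+M\otimes\beta).
\]
Then $\dim\mathbb H=(m+1)(m+2)/2$ and $\Lambda:=\spec(\cM)=\{0\}\cup\spec(\cB)\cup\spec(\cC)$. With $\eta\in\mathbb H$ we associate the functions
\begin{equation}\label{eq:curves}
\begin{aligned}
(a,M(t),Q(t))&=e^{t\cM}\eta, & R(t)&=3\rho\,\cS Q(t),\\
H(t)U&=\big(\sigma\langle M(t),U\rangle,\ \sigma Q(t)U+\cA R(t)U\big),\quad & \Gamma(u,s)&=\Pi e^{u\hB}H(s),
\end{aligned}
\end{equation}
where $\Pi$ is the projection of $\R\times\Sd$ onto $\Sd$. Fix a block length $r\in\mathbb N$. We define a linear map $K$ on $\mathbb H$ by $K\eta=\big(a,(k_j)_{1\le j\le r},(k_{ij})_{1\le j\le i\le r}\big)$, where
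\begin{equation}\label{eq:K}
\begin{aligned}
k_j&=\sigma\int_{J_j}M(t)\dd t,\qquad\qquad k_{ij}=\sigma\int_{J_i}\int_{J_j}\Gamma(t-s,s)\dd s\dd t\quad(i>j),\\
k_{jj}&=\int_{J_j}\Big(R(t)+6\sigma\,\cS\int_{(j-1)\Delta}^t\Gamma(t-s,s)\dd s\Big)\dd t .
\end{aligned}
\end{equation}
The observable counterpart is formed from the squared returns $X_i=\bG_i\bG_i^*$:
\[
D_h=\big(1,\ (X_{h+j})_{1\le j\le r},\ (X_{h+i}\otimes X_{h+j})_{1\le j\le i\le r}\big),\qquad h\ge0 .
\]
We regard $D_h$ and $K\eta$ as vectors in a Euclidean space.

\begin{lemma}\label{le:mom}
Let $\pi(v)=(1,v,v\otimes v)\in\mathbb H$. Then $\E_v\pi(V_t)=e^{t\cM}\pi(v)$ and $\E_vD_0=K\pi(v)$.
\end{lemma}

No stability or invertibility of $\cB$ or $\cC$ is needed here.

\begin{remark}\label{re:formula}
We do not use the stationary formulae of \cite[Lemma 4.2]{SS}. In the arXiv version their derivation inserts $e^{(\Delta-s)\cB}\operatorname{var}(Y_0)$ for $\operatorname{cov}(Y_s,Y_\Delta)$, whereas this covariance is the adjoint of that operator. The two agree when $\cB\operatorname{var}(Y_0)$ is self-adjoint, in particular for $d=1$. Model moments below are always those given by \eqref{eq:K}.
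\end{remark}

\section{Self-weighted moment estimation of the MUCOGARCH process}\label{s:est}

Let $(A_\theta,B_\theta,C_\theta,\rho_\theta)$ depend on $\theta\in\Theta\subset\R^q$, and let the data \eqref{eq:ret} be generated under $\theta_0$. The constants $\sigma_W$ and $\sigma_L$ are known, as in \cite{SS}. A known $\rho$ corresponds to a constant map $\theta\mapsto\rho_\theta$. Quantities without a subscript refer to $\theta_0$.

\subsection{The self-weighted GMM estimator}

For an integer $\ell\ge0$ put
\[
\phi(g)=\frac{\mathbf 1_{\{g\ne0\}}}{1+\|g\|^2},\qquad w_i=\prod_{j=0}^{\ell-1}\phi(\bG_{i-j}),\qquad \hat k_n=\frac1n\sum_{i=\ell}^{n-r}w_iD_i .
\]
The indicator is there because a vanishing return of a compound Poisson model says nothing about the size of the volatility. Let $P_\theta$ be the orthogonal projection onto the orthogonal complement of the range of $K_\theta$. By Lemma~\ref{le:mom}, $\E_vP_{\theta_0}D_0=0$ for every $v$. We therefore take a measurable choice of
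\begin{equation}\label{eq:est}
\hat\theta_n\in\argmin_{\theta\in\Theta}\ (P_\theta\hat k_n)^*\,\Omega_n\,(P_\theta\hat k_n),
\end{equation}
where the symmetric matrices $\Omega_n$ converge almost surely to a deterministic positive definite $\Omega$.

\subsection{Asymptotic properties: general case}

\begin{asb}[Parameter space]\mbox{}
\begin{enumerate}[label=(b.\arabic*)]
\item $\Theta$ is compact and $\theta_0$ is an interior point.
\item The map $\theta\mapsto(A_\theta,B_\theta,C_\theta,\rho_\theta)$ is $C^1$ near $\Theta$, with $A_\theta$ invertible, $C_\theta\in\Sd^{++}$ and $\rho_\theta>0$.
\end{enumerate}
\end{asb}

\begin{asc}[Volatility]
The sequence $(Y_{i\Delta})_{i\ge0}$ is strictly stationary and ergodic.
\end{asc}

The next two groups of conditions are provisional. They are verified in Sections~\ref{s:weights} and~\ref{s:ident}.

\begin{asd}[Weighted moments]\mbox{}
\begin{enumerate}[label=(d.\arabic*)]
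\item $\E[w_\ell(\tr V_{\ell\Delta})^2]<\infty$. We then put $\eta_0=\E[w_\ell\,\pi(V_{\ell\Delta})]$.
\item $\E[w_\ell(\tr V_{\ell\Delta})^4]<\infty$ and $\E\|L_1\|^8<\infty$.
\end{enumerate}
\end{asd}

\begin{ase}[Identifiability]\mbox{}
\begin{enumerate}[label=(e.\arabic*)]
\item $K_\theta$ is injective for all $\theta\in\Theta$.
\item If $K_\theta\eta=K_{\theta_0}\eta_0$ with $(\theta,\eta)\in\Theta\times\mathbb H$, then $\theta=\theta_0$.
\item The derivative of $(\theta,\eta)\mapsto K_\theta\eta$ at $(\theta_0,\eta_0)$ is injective.
\end{enumerate}
\end{ase}

Under Assumption \textbf c the Markov chain $(V_{i\Delta},\bG_i)_{i\ge1}$ is stationary and ergodic. Indeed, its transition kernel depends on the first coordinate only. A bounded harmonic function is therefore a harmonic function of the chain $(V_{i\Delta})$, and so is almost surely constant. In place of mixing we use a simple case of Gordin's martingale approximation \cite{G}.

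\begin{lemma}\label{le:clt}
Assume \textbf c. Let $u_i$, $i\ge\ell$, be a fixed measurable function of $V_{(i-\ell)\Delta},\dots,V_{(i+r)\Delta}$ and $\bG_{i-\ell+1},\dots,\bG_{i+r}$, with $\E\|u_i\|^2<\infty$ and $\E[u_i\mid\cF_{i\Delta}]=0$. Then $n^{-1/2}\sum_{i=\ell}^nu_i$ converges in law to $\mathcal N(0,\Sigma)$, where $\Sigma=\sum_{|h|<r}\E[u_iu_{i+h}^*]$ for any $i\ge\ell+r$.
\end{lemma}

\begin{proof}
For $j\ge\ell+r$ put $\xi_j=\sum_{l=1}^r\big(\E[u_{j-l}\mid\cF_{j\Delta}]-\E[u_{j-l}\mid\cF_{(j-1)\Delta}]\big)$. By the Markov property, $\xi_j$ is a fixed function of a finite stretch of the chain. Hence $(\xi_j)$ is a stationary ergodic sequence of square integrable martingale differences, and such sequences satisfy the central limit theorem \cite{B}. Each $u_i$ is the sum of its $r$ martingale increments, so $\sum_{i\le n}u_i-\sum_{j\le n}\xi_j$ is bounded in $L^2$. The limiting covariance is thus $\lim n^{-1}\operatorname{var}(\sum_{i\le n}u_i)$. This equals $\Sigma$, since $u_i$ and $u_{i+h}$ are uncorrelated for $h\ge r$.
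\end{proof}

\begin{theorem}\label{th:gen}
Under Assumptions \textbf a, \textbf b, \textbf c, (d.1) and \textbf e, $\hat\theta_n\to\theta_0$ almost surely. If (d.2) holds as well, then
\begin{equation}\label{eq:clt}
\sqrt n(\hat\theta_n-\theta_0)\xrightarrow{d}\mathcal N\big(0,\ (\cD^*\Omega\cD)^{-1}\cD^*\Omega\Sigma\Omega\cD(\cD^*\Omega\cD)^{-1}\big).
\end{equation}
Here $\cD$ is the derivative of $\theta\mapsto P_\theta K_{\theta_0}\eta_0$ at $\theta_0$, and $\Sigma$ is the matrix of Lemma~\ref{le:clt} for $u_i=w_iP_{\theta_0}D_i$. The covariance matrix is estimated strongly consistently by substituting $\hat k_n$ for $K_{\theta_0}\eta_0$, $\hat\theta_n$ for $\theta_0$, and sample means for the expectations in $\Sigma$.
\end{theorem}

\begin{proof}
The weight $w_i$ is $\cF_{i\Delta}$-measurable. By Lemmas~\ref{le:bounds} and~\ref{le:mom} and (d.1), $w_iD_i$ is integrable with mean $K_{\theta_0}\eta_0$. The ergodic theorem gives $\hat k_n\to K_{\theta_0}\eta_0$ almost surely. By (e.1), $P_\theta=\id-K_\theta(K_\theta^*K_\theta)^{-1}K_\theta^*$ is $C^1$ in $\theta$. Hence, almost surely, $g_n(\theta)=P_\theta\hat k_n$ and its derivative converge uniformly on $\Theta$ to $g(\theta)=P_\theta K_{\theta_0}\eta_0$ and its derivative. By (e.2) the only zero of $g$ is $\theta_0$. Consistency follows from the compactness of $\Theta$.

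Differentiating $P_\theta K_\theta\eta_0=0$ in a direction $h$ gives $\cD h=-P_{\theta_0}(\partial_hK_{\theta_0})\eta_0$. If this vanishes, then $(\partial_hK_{\theta_0})\eta_0$ lies in the range of $K_{\theta_0}$, and $h=0$ by (e.3). So $\cD^*\Omega\cD$ is invertible. For large $n$ we have $\nabla g_n(\hat\theta_n)^*\Omega_ng_n(\hat\theta_n)=0$ and $g_n(\hat\theta_n)=g_n(\theta_0)+(\cD+o(1))(\hat\theta_n-\theta_0)$. Therefore
\[
\sqrt n(\hat\theta_n-\theta_0)=-\big((\cD^*\Omega\cD)^{-1}\cD^*\Omega+o(1)\big)\,n^{-1/2}\sum_{i=\ell}^{n-r}u_i\quad\text{almost surely}.
\]
Lemma~\ref{le:mom} gives $\E[u_i\mid\cF_{i\Delta}]=w_iP_{\theta_0}K_{\theta_0}\pi(V_{i\Delta})=0$. As $w_i\le1$, Lemma~\ref{le:bounds} and (d.2) give $\E\|w_iD_i\|^2\le c\,\E[w_i(\tr V_{i\Delta})^4]<\infty$. Now Lemma~\ref{le:clt} yields \eqref{eq:clt}. The last assertion follows from the ergodic theorem for the integrable sequences $w_iw_{i+h}D_iD_{i+h}^*$, $|h|<r$.
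\end{proof}

\subsection{Sufficient conditions for finite weighted moments}\label{s:weights}

\begin{asf}[Noise and weights]
$\E\|L_1\|^8<\infty$, and \emph{one} of the following holds.
\begin{enumerate}[label=(f.\arabic*)]
\item $\sigma_W>0$ and $\ell\ge8$.
\item $\sigma_W=0$, $\E\|L_1\|^{2\bar p}<\infty$ for some $\bar p>4$, and $\nu$ has an even Lebesgue density $f_\nu$. Either $f_\nu$ is bounded, or for some $\alpha\in[0,2)$
\begin{equation}\label{eq:dens}
f_\nu(x)\le c(1+\|x\|^{-d-\alpha})\qquad\text{and}\qquad\liminf_{\varepsilon\downarrow0}\frac{\nu(\|x\|>\varepsilon)}{\log(1/\varepsilon)}>0 .
\end{equation}
Moreover $\ell\ge\ell_0$, where $\ell_0=\ell_0(\nu,d,\Delta)$ is the number obtained in the next proof.
\item $\E\|Y_0\|^4<\infty$, and $\ell\ge0$ is arbitrary.
\end{enumerate}
\end{asf}

Neither (f.1) nor (f.2) involves $A,B,C$ or the law of $Y_0$. Case (f.2) includes compound Poisson processes with centred Gaussian jumps, and the rotation invariant variance gamma and normal inverse Gaussian processes. Case (f.3) is among the hypotheses of \cite{SS}.

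\begin{proposition}\label{pr:weights}
Assumptions \textbf a, \textbf c and \textbf f imply Assumptions \textbf d. In cases (f.1) and (f.2),
\begin{equation}\label{eq:unif}
\sup_{v\succeq C}\E_v\big[w_\ell(\tr V_{\ell\Delta})^4\big]<\infty .
\end{equation}
\end{proposition}

\begin{proof}
Case (f.3) is clear, since $w_\ell\le1$. In the other cases we find $\gamma>0$, not depending on $(A,B,C)$, such that
\begin{equation}\label{eq:gain}
\E_v\big[\phi(\bG_1)(\tr V_\Delta)^p\big]\le c(\tr v)^{p-\gamma},\qquad 0\le p\le4 .
\end{equation}
As $\tr v\ge\tr C$, the exponent $p-\gamma$ may be replaced by its positive part. Conditioning successively on $\cF_{(\ell-1)\Delta},\dots,\cF_0$ then gives \eqref{eq:unif} for $\ell\ge\ell_0:=\lceil4/\gamma\rceil$.

In case (f.1) we condition on the jump part of $L$. It determines $V$ and is independent of the Brownian part. So $\bG_1$ is conditionally normal with covariance $\sigma_W\int_0^\Delta V_s\dd s$. By Lemma~\ref{le:bounds}(a), the largest eigenvalue of this matrix is at least $c\tr v$. If $e$ is a corresponding unit eigenvector, the conditional density of $\langle e,\bG_1\rangle$ is at most $c(\tr v)^{-1/2}$. Since $\phi(g)\le(1+\langle e,g\rangle^2)^{-1}$, the conditional mean of $\phi(\bG_1)$ is at most $c(\tr v)^{-1/2}$. Lemma~\ref{le:bounds}(b) gives \eqref{eq:gain} with $\gamma=1/2$, so that $\ell_0=8$.

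In case (f.2), Lemma~\ref{le:ball} gives $\E_v\phi(\bG_1)\le c(\tr v)^{-\gamma_1}$ with $\gamma_1=\gamma_1(\nu,d,\Delta)>0$. H\"older's inequality, $\phi\le1$ and Lemma~\ref{le:bounds}(b) give \eqref{eq:gain} with $\gamma=\gamma_1(1-4/\bar p)$.
\end{proof}

\subsection{Sufficient conditions for identifiability}\label{s:ident}

As an operator on $\Sd$, $\cB$ does not determine $(A,B)$. It is unchanged when $(A,B)$ is replaced by $(A+tI_d,\ B-\sigma_LtA-\sigma_Lt^2I_d/2)$ with $t\in\R$. It was suggested in \cite[Section 5.4]{SS} that the moments at lag zero should lead to better identification results. We confirm this, by exploiting the symmetry of $R$ in its four indices. Let $\mathcal Z=\{z\in\mathbb C:|\Im z|<\pi/\Delta\}$.

\begin{asg}[Parameters]\mbox{}
\begin{enumerate}[label=(g.\arabic*)]
\item Every $B_\theta$, $\theta\in\Theta$, is stable. The equality $(\pm A_\theta,B_\theta,C_\theta,\rho_\theta)=(A,B,C,\rho)$ holds only for $\theta=\theta_0$, and the map in (b.2) has an injective derivative at $\theta_0$.
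\item (No aliasing.) $\Lambda_\theta\subset\mathcal Z$ for all $\theta\in\Theta$.
\item (No resonance at $\theta_0$.) There are no $\lambda\in\spec(\cB)$ and $\mu\in\spec(\cL_B-\sigma_W\cA)$ with $\Re\mu\ge|\Re\lambda|$ and $\lambda+\mu\in\Lambda$.
\end{enumerate}
\end{asg}

The matrices $A$ and $-A$ define the same process. Condition (g.1) allows $\theta$ to consist of $\rho$ and all free entries of $A,B,C$, with a sign convention for $A$. Bounding the norms of $\cB$ and $\cC$ shows that (g.2) holds if
\begin{equation}\label{eq:alias}
\Delta\big(4\|B_\theta\|_2+2\sigma_L\|A_\theta\|_2^2+3\rho_\theta\|A_\theta\|_2^4\big)<\pi\quad\text{for all }\theta\in\Theta .
\end{equation}

\begin{lemma}\label{le:res}
Let $B$ be stable and $A$ invertible. Then (g.3) holds if $\cL_B-\sigma_W\cA$ is stable. This is the case if $d=1$, if $\sigma_W=0$, or if $\sigma_W\le\sigma_L$ and $\cB$ is stable. For any given $(A,B,\rho,\sigma_L)$, (g.3) fails for at most finitely many values of $\sigma_W$.
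\end{lemma}

\begin{proof}
The first claim and the cases $d=1$ and $\sigma_W=0$ are immediate. In the perturbation series $e^{t(\cL_B+x\cA)}=\sum_nx^nT_n(t)$, each $T_n(t)$ is an integral of products of operators $e^{s\cL_B}$ and $\cA$, and so preserves $\Sd^+$. For $\sigma_W\le\sigma_L$ and $U\succeq0$ we get $-e^{t\cB}U\preceq e^{t(\cL_B-\sigma_W\cA)}U\preceq e^{t\cB}U$, which settles the third case. Finally, $\spec(\cB)$ and $\Lambda$ do not depend on $\sigma_W$. For $\kappa\in\Lambda$ and $\lambda\in\spec(\cB)$, the polynomial $\sigma_W\mapsto\det(\cL_B-\sigma_W\cA-(\kappa-\lambda)\id)$ has leading coefficient $\pm\det\cA\ne0$.
\end{proof}

We prove (e.2) and (e.3) together. For a quantity depending on $(\theta,\eta)$, let $f$ be its value at $(\theta_0,\eta_0)$, and consider two situations.
\begin{enumerate}[label=(\Roman*)]
\item A point $(\theta',\eta')\in\Theta\times\mathbb H$ is given, $f'$ is the value there, and $\delta f=f'-f$.
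\item A direction in $\R^q\times\mathbb H$ is given, $\delta f$ is the derivative at $(\theta_0,\eta_0)$ in this direction, and $f'=f$.
\end{enumerate}
In both, $\delta(fg)=(\delta f)g+f'\delta g$. We must show that $\delta(K\eta)=0$ implies $\delta\theta=0$ and $\delta\eta=0$. The first step leads from the grid to continuous time.

\begin{lemma}\label{le:grid}
Assume \textbf b and (g.2), and let $r\ge(m+1)(m+4)$. Then (e.1) holds, and $\delta(K\eta)=0$ implies
\begin{equation}\label{eq:star}
\delta a=0,\qquad\delta M\equiv0,\qquad\delta\Gamma\equiv0,\qquad\delta R\equiv0 .
\end{equation}
\end{lemma}

\begin{proof}
For a polynomial $p$ with all zeros in $\mathcal Z$, let $\mathcal E(p)$ be the space of solutions of $p(\partial)f=0$ on $\R$. An $f\in\mathcal E(p)$ that vanishes at $\deg p$ consecutive points of $\Delta\mathbb Z$ is zero. Indeed, $(f(j\Delta))_j$ satisfies a linear recursion of order $\deg p$ with nonzero characteristic roots, so it vanishes identically, and distinct zeros $\lambda$ of $p$ give distinct numbers $e^{\lambda\Delta}$.

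Let $\chi_1,\chi_2$ be the characteristic polynomials of $\hB$ and $\cM$, and put $p_i=\chi_i\chi_i'$, with the prime as in (I) and (II). Their degrees are $n_1=2(m+1)$ and $n_2=(m+1)(m+2)$, so $r\ge n_1+n_2$. If $\chi_i(\partial)f=0$ for all $(\theta,\eta)$, then $\chi_i'(\partial)\delta f=-(\delta\chi_i)(\partial)f$, whence $p_i(\partial)\delta f=0$. By \eqref{eq:curves}, the entries of $\delta M$ and $\delta R$ thus lie in $\mathcal E(p_2)$, and those of $\delta\Gamma$ lie in the tensor product $\mathcal E(p_1)\otimes\mathcal E(p_2)$.

The function $\psi(z)=\int_0^\Delta e^{zx}\dd x$ has no zero with $|\Im z|<2\pi/\Delta$. Hence $\psi(\partial)$ is invertible on $\mathcal E(p_2)$, and $\psi(\partial_u)\psi(\partial_s-\partial_u)$ is invertible on $\mathcal E(p_1)\otimes\mathcal E(p_2)$. Since $e^{x\partial}$ is the shift by $x$, \eqref{eq:K} reads
\[
\delta k_j=\sigma\,[\psi(\partial)\delta M]((j-1)\Delta),\qquad
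\delta k_{ij}=\sigma\,[\psi(\partial_u)\psi(\partial_s-\partial_u)\delta\Gamma]\big((i-j)\Delta,(j-1)\Delta\big)
\]
for $i>j$. These vanish for $1\le j\le n_2$ and $1\le i-j\le n_1$. Applying the first paragraph in each variable gives $\delta M\equiv0$ and $\delta\Gamma\equiv0$. Then $0=\delta k_{jj}=\int_{J_j}\delta R(t)\dd t$, and $\delta R\equiv0$ follows in the same way. Also $\delta a=0$, because $a$ is a component of $K\eta$.

No property of the base point was used. Comparing $(\theta,0)$ with $(\theta,\eta)$, we see that $K_\theta\eta=0$ makes $a$, $M(0)$, $R(0)$ and $\Gamma(0,0)=\sigma Q(0)+\cA_\theta R(0)$ vanish. Hence $\eta=0$.
\end{proof}

For the rest of this subsection the functions \eqref{eq:curves} belong to $(\theta_0,\eta_0)$. By Lemma~\ref{le:mom},
\begin{equation}\label{eq:prob}
(a,M(t),Q(t))=\E[w_\ell\,\pi(V_{\ell\Delta+t})],\qquad t\ge0 .
\end{equation}
Since $\E_v\|\bG_1\|^2\ge\sigma\Delta\tr C$, we have $\PP_v(\bG_1\ne0)>0$ for all $v$. The Markov property gives $a=\E w_\ell>0$. For $v\succeq C$ and $U\in\Sd$ we have
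\[
3\langle U,\cS(v\otimes v)U\rangle=\langle U,v\rangle^2+2\tr(UvUv)\ge2\lambda_{\min}(C)^2\|U\|^2 .
\]
Consequently
\begin{equation}\label{eq:Rpos}
\langle U,R(t)U\rangle\ge c\|U\|^2\quad\text{for all }t\ge0\text{ and }U\in\Sd .
\end{equation}

The next lemma is the rank condition that one would otherwise have to assume. Its proof starts with the eigenvector test of Hautus \cite{H}.

\begin{lemma}\label{le:span}
Assume \textbf b, (d.1) and (g.3). Then the vectors $(a,M(u))$ and $e^{u\hB}H(s)U$, where $u,s\ge0$ and $U\in\Sd$, span $\R\times\Sd$.
\end{lemma}

\begin{proof}
The span is $\hB$-invariant, since $(a,M(u))=e^{u\hB}(a,M(0))$. If it is a proper subspace, it is annihilated by a complex eigenvector $(u_0,U)$ of $\hB^*$. With $\lambda$ the eigenvalue, this gives
\[
\cB^*U=\lambda U,\qquad\langle\beta,U\rangle=\lambda u_0,\qquad u_0a+\langle U,M(t)\rangle=0,\qquad H(t)^*(u_0,U)=0
\]
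for $t\ge0$. As $a>0$, we have $U\ne0$, so $\lambda\in\spec(\cB)$. Put $y(t)=u_0M(t)+Q(t)U$. The last relation says that $R\cA^*U=-\sigma y$. We have $\dot M=\cB M+a\beta$ and
\begin{equation}\label{eq:Qdot}
\dot Q=\cB Q+Q\cB^*+\cA R\cA^*+\beta\otimes M+M\otimes\beta .
\end{equation}
Together with the four relations, these equations give
\begin{equation}\label{eq:y}
\dot y=\lambda y+\cB y+\cA R\cA^*U=\lambda y+(\cL_B-\sigma_W\cA)y .
\end{equation}
So $y$ is an exponential polynomial whose exponents lie in $\lambda+\spec(\cL_B-\sigma_W\cA)$. By its definition, they also lie in $\Lambda$.

Let $\overline U$ be the complex conjugate of $U$ and $h(t)=\langle\overline U,y(t)\rangle$. By \eqref{eq:prob} and the third relation, $h(t)=\E\big[w_\ell\,|u_0+\langle U,V_{\ell\Delta+t}\rangle|^2\big]\ge0$. The first equality in \eqref{eq:y}, \eqref{eq:Rpos} and $\cA^*U\ne0$ give
\[
\dot h=2(\Re\lambda)h+\langle\cA^*\overline U,R\cA^*U\rangle\ge2(\Re\lambda)h+c .
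\]
Hence $h(t)\ge c\int_0^te^{2s\Re\lambda}\dd s\ge c\,e^{2t\max(\Re\lambda,0)}$ for $t\ge1$. Thus $y$ has an exponent $\lambda+\mu\in\Lambda$, with $\mu\in\spec(\cL_B-\sigma_W\cA)$, whose real part is at least $2\max(\Re\lambda,0)$. Then $\Re\mu\ge|\Re\lambda|$, contrary to (g.3).
\end{proof}

\begin{proposition}[Identifiability of $A$, $B$, $C$ and $\rho$]\label{pr:ident}
Assume \textbf a, \textbf b, (d.1), (g.1) and (g.3). In both situations (I) and (II), \eqref{eq:star} implies $\delta\theta=0$ and $\delta\eta=0$.
\end{proposition}

\begin{proof}
\emph{Step 1: $\cB$ and $\beta$.} By \eqref{eq:star}, $\delta$ annihilates the functions $(a,M(u))$ and
\[
e^{u\hB}H(s)U=\big(\sigma\langle M(s),U\rangle,\ \Gamma(u,s)U\big).
\]
Both solve $\partial_uf=\hB f$. Applying $\delta$ to this equation gives $(\delta\hB)f=0$. By Lemma~\ref{le:span}, $\delta\hB=0$, that is, $\delta\cB=0$ and $\delta\beta=0$. In particular $\delta\cA=\cL_F$ with $F=-\delta B/\sigma_L$. From $\delta\Gamma(0,t)=0$ and $\delta R(t)=0$ we get
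\begin{equation}\label{eq:dQ}
\sigma\,\delta Q(t)+\cL_FR(t)=0 .
\end{equation}

\emph{Step 2: $F$ is a multiple of $I_d$.} Write $R=R(0)$. By \eqref{eq:dQ}, $\cL_FR$ is self-adjoint. For indices $i,j,k,l$ put
\[
t_1=\sum_hF_{ih}R_{hjkl},\quad t_2=\sum_hF_{jh}R_{ihkl},\quad t_3=\sum_hF_{kh}R_{ijhl},\quad t_4=\sum_hF_{lh}R_{ijkh}.
\]
Self-adjointness means that $t_1+t_2=t_3+t_4$ for all indices. The array $R$ is fully symmetric, so exchanging $j$ with $k$, or $j$ with $l$, gives $t_1+t_3=t_2+t_4$ and $t_1+t_4=t_2+t_3$. Adding these, we find $t_1=t_2$. This says that $FW=WF^*$ for all $W$ in the range of $R$, which is $\Sd$ by \eqref{eq:Rpos}. So $F$ is symmetric and commutes with every symmetric matrix. Hence $F=\frac\epsilon2I_d$ for some $\epsilon\in\R$, and
\begin{equation}\label{eq:eps}
\delta\cA=\epsilon\,\id,\qquad\sigma\,\delta Q(t)=-\epsilon R(t).
\end{equation}

\emph{Step 3: $\epsilon=0$.} Suppose that $\epsilon\ne0$, and let $x\in\R^d$. In situation (I), the matrix $Axx^*A^*+\epsilon xx^*=A'xx^*A'^*$ has rank at most one. In situation (II), $(\delta A)xx^*A^*+Axx^*(\delta A)^*=\epsilon xx^*$, so every vector orthogonal to $Ax$ is orthogonal to $x$. In both, $x$ and $Ax$ are linearly dependent for all $x$, so $A$ is a multiple of $I_d$. Thus $\cA=\alpha\,\id$ and $\cA'=\alpha'\id$ with $\alpha,\alpha'>0$. Applying $\delta$ to \eqref{eq:Qdot} gives
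\[
\delta\dot Q=\cB\,\delta Q+\delta Q\,\cB^*+\epsilon(\alpha+\alpha')R .
\]
We insert \eqref{eq:eps}, divide by $-\epsilon/\sigma$, and use $\cB=\cL_B+\sigma_L\alpha\,\id=\cL_{B'}+\sigma_L\alpha'\id$. The result is
\[
\dot R=(\cL_B-\sigma_W\alpha\,\id)R+R(\cL_{B'}-\sigma_W\alpha'\id)^* .
\]
Both operators in brackets are stable by (g.1). So $R(t)\to0$ as $t\to\infty$, which contradicts \eqref{eq:Rpos}.

\emph{Step 4: conclusion.} We now have $\delta B=0$, $\delta\cA=0$ and $\delta Q\equiv0$, hence $\delta\eta=0$. From $0=\delta R=3(\delta\rho)\cS Q$ and \eqref{eq:Rpos} we get $\delta\rho=0$. From $0=\delta\beta=-\cL_B\,\delta C$ we get $\delta C=0$. In situation (I), $\cA'=\cA$ gives $A'x=\pm Ax$ for each $x$. Then $\R^d$ is the union of the kernels of $A'-A$ and $A'+A$, so $A'=\pm A$. In situation (II), $0=\delta\cA=\cA\cL_{A^{-1}\delta A}$, so $\delta A=0$. By (g.1), $\delta\theta=0$.
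\end{proof}

\subsection{Asymptotic properties under explicit conditions}

We can now state the main result.

\begin{theorem}\label{th:main}
Suppose that Assumptions \textbf a, \textbf b, \textbf c, \textbf f and \textbf g hold and that $r\ge(m+1)(m+4)$. Then the estimator \eqref{eq:est} is strongly consistent and asymptotically normal as in \eqref{eq:clt}, and the plug-in estimator of its covariance matrix is strongly consistent. In cases (f.1) and (f.2) this holds without any moment condition on $Y_0$ or on the returns.
\end{theorem}

\begin{proof}
Proposition~\ref{pr:weights} gives Assumptions \textbf d. Lemma~\ref{le:grid} and Proposition~\ref{pr:ident} give Assumptions~\textbf e. Theorem~\ref{th:gen} applies.
\end{proof}

\begin{remark}\label{re:erg}
Uniqueness of the stationary law is not needed. Every invariant law of the chain $(Y_{i\Delta})$ is a mixture of ergodic invariant laws. So a solution satisfying Assumption \textbf c exists as soon as a stationary solution exists. For an arbitrary stationary solution, Theorem~\ref{th:main} applies to almost every component. Then $\hat\theta_n$ is still strongly consistent, and $\sqrt n(\hat\theta_n-\theta_0)$ converges to a mixture of centred normal laws.
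\end{remark}

For $d=1$ and $B<0$, a stationary solution exists if and only if
\begin{equation}\label{eq:log}
\int\log(1+A^2x^2)\,\nu(\mathrm dx)<-2B ,
\end{equation}
and $Y_t$ then converges in law to the stationary distribution from every starting point \cite[Section 3]{KLM}.

\begin{corollary}[The univariate COGARCH(1,1) process]
Let $d=1$ and $r\ge10$, and assume \textbf a and case (f.1) or (f.2) of Assumption \textbf f. Let $\theta=(A,B,C,\rho)$ range over a compact subset of $(0,\infty)\times(-\infty,0)\times(0,\infty)^2$. Then the conclusions of Theorem~\ref{th:main} hold for the stationary solution at every interior point $\theta_0$ satisfying \eqref{eq:log}.
\end{corollary}

\begin{proof}
The invariant law of $(Y_{i\Delta})$ is unique, hence ergodic. All spectra are real, so (g.2) holds. Lemma~\ref{le:res} gives (g.3).
\end{proof}

We finally return to the unweighted estimator. Suppose, as in \cite{SS}, that $\cB_\theta$ and $\cC_\theta$ are stable for all $\theta\in\Theta$. Then there is a unique $\eta_\theta=(1,M_\theta,Q_\theta)$ with $\cM_\theta\eta_\theta=0$, and it is $C^1$ in $\theta$. Let $\tilde k_n$ be the sample mean of the subvectors $\big(X_{h+1},(X_{h+i}\otimes X_{h+1})_{1\le i\le r}\big)$ of $D_h$, and let $\tilde k(\theta)$ be the corresponding subvector of $K_\theta\eta_\theta$. A minimizer $\tilde\theta_n$ of $(\tilde k_n-\tilde k(\theta))^*\Omega_n(\tilde k_n-\tilde k(\theta))$ over $\Theta$ is the GMM estimator of \cite{SS} with $r-1$ lags, subject to Remark~\ref{re:formula}.

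\begin{theorem}\label{th:unw}
Assume \textbf a, \textbf b, \textbf c, $\E\|L_1\|^8<\infty$ and $\E\|Y_0\|^4<\infty$, and let all $\cB_\theta$ and $\cC_\theta$ be stable.
\begin{enumerate}[label=(\alph*)]
\item If $\tilde k(\theta)\ne\tilde k(\theta_0)$ for $\theta\ne\theta_0$ and $\nabla\tilde k(\theta_0)$ is injective, then $\tilde\theta_n$ is strongly consistent and satisfies \eqref{eq:clt} with $\cD=\nabla\tilde k(\theta_0)$ and $\Sigma=\lim n\operatorname{var}(\tilde k_n)$.
\item Both hypotheses in (a) hold if (g.1) and (g.3) hold, $\spec(\cB_\theta)\subset\mathcal Z$ for all $\theta\in\Theta$, and $r\ge2m+3$.
\end{enumerate}
\end{theorem}

Part (a) is \cite[Theorem 5.5]{SS} with ergodicity in place of exponential mixing, and with exactly eight moments. The rank condition is implicit there in the covariance formula.

\begin{proof}
Take $\ell=0$, so that $\eta_0=\E\pi(V_0)$. The restriction $\Phi$ of $e^{\Delta\cM}$ to $\{0\}\times\Sd\times\mathbb T$ has spectral radius less than one. By stationarity it fixes $\eta_0-\eta_{\theta_0}$, so $\eta_0=\eta_{\theta_0}$.

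(a) Put $x_i=\pi(V_{i\Delta})-\eta_0$ and
\begin{align*}
u_i&=D_i-K\pi(V_{i\Delta})+K(\id-\Phi)^{-1}(x_{i+1}-\Phi x_i)\\
&=D_i-K\eta_0+K(\id-\Phi)^{-1}(x_{i+1}-x_i).
\end{align*}
By the first line and Lemmas~\ref{le:bounds} and~\ref{le:mom}, Lemma~\ref{le:clt} applies to $(u_i)$. By the second, $\sum_{i\le n}(D_i-K\eta_0-u_i)$ is bounded in $L^2$. Hence $\sqrt n(\tilde k_n-\tilde k(\theta_0))$ converges in law to $\mathcal N(0,\Sigma)$. The rest is the proof of Theorem~\ref{th:gen} with $g_n(\theta)=\tilde k(\theta)-\tilde k_n$.

(b) Consider (I) and (II) along the map $\theta\mapsto(\theta,\eta_\theta)$. There $M$ and $R$ are constant in time, and $\Gamma(u,s)$ does not depend on $s$. So $k_j$ does not depend on $j$, and $k_{ij}$ depends only on $i-j$. Thus $\delta\tilde k=0$ implies $\delta(K\eta)=0$. In the proof of Lemma~\ref{le:grid} we may now take $p_2(z)=z$. This gives \eqref{eq:star} for $r\ge2(m+1)+1$, with no aliasing condition on $\cC_\theta$. Proposition~\ref{pr:ident} yields $\delta\theta=0$.
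\end{proof}

\section{Examples}\label{s:ex}

We use the following special case of \cite[Theorem 4.5]{S}. Let $B$ be a normal matrix and $b=\max\Re\spec(B)<0$. A stationary law exists if $\int\log(1+\|A\|_2^2\|x\|^2)\,\nu(\mathrm dx)<-2b$. One with a finite fourth moment exists if $\int((1+\|A\|_2^2\|x\|^2)^4-1)\,\nu(\mathrm dx)<-8b$.

\begin{example}[The simulation designs of \cite{SS}]
In both designs $d=2$, $\Delta=0.1$, $\sigma_L=1$, $\rho=1/4$, the jumps are Gaussian, $\|A\|_2<1$ and $\|B\|_2<2.5$. So \eqref{eq:alias} holds near $\theta_0$. In the first, $\sigma_W=1$ and $B\preceq-2I_2$, so $\cL_B-\cA$ is stable and (f.1) applies. In the second, $\sigma_W=0$ and (f.2) applies. Theorem~\ref{th:main} covers both, with $\rho$ and all eleven entries of $(A,B,C)$ unknown. For the second design only consistency was obtained in \cite{SS}.
\end{example}

\begin{example}[Infinite variance]
Let $A=a_0I_d$ and $B=bI_d$ with
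\[
\int\log(1+a_0^2\|x\|^2)\,\nu(\mathrm dx)<-2b\le\sigma_La_0^2 .
\]
Such $b$ exist for all large $a_0$. There is a stationary solution. Its mean is infinite, since otherwise Lemma~\ref{le:mom} would make $\E\tr V_t$ strictly increasing. By Lemma~\ref{le:bounds}(a), $\E\|\bG_1\|^2=\infty$. The set $\Lambda$ is real and $\cL_B-\sigma_W\cA$ is stable. Under (f.1) or (f.2), Theorem~\ref{th:main} therefore applies for every $\Delta$, on a neighbourhood of this point in the full parameter space.
\end{example}

\begin{example}[Resonance]
Condition (g.3) cannot be omitted from Theorem~\ref{th:main} or from Theorem~\ref{th:unw}(b). Let $d=2$, $\ell=0$ and $\E\|L_1\|^8<\infty$, and let $O$ be the rotation by a right angle. Take $A=a_0O$, $B=bI_2+\omega O$ and $C=I_2$, with $b<0$ and $|\omega|$ small. Let $a_0>0$ be so small that $\cB$ and $\cC$ are stable and (f.3) holds. Finally, let $\sigma_W=\sigma_L-4b/a_0^2$.

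Write $\mathbb S_2=\R I_2\oplus\mathbb S^0$, where $\mathbb S^0$ consists of the traceless matrices. For $\omega=0$ the equilibrium $\eta_0$ is rotation invariant, because it is unique. So $M\in\R I_2$, and $Q$ and $R$ act as scalars on each summand. The operator $\cL_O$ is skew-adjoint and vanishes on $I_2$. Hence $\eta_0$ is the equilibrium for every $\omega$. On $\mathbb S^0$ we have $\cA=-a_0^2\,\id$, and \eqref{eq:Qdot} reads $2(2b-\sigma_La_0^2)Q+a_0^4R=0$. By the choice of $\sigma_W$, this means that $\sigma Q+\cA R=0$ on $\mathbb S^0$. So $H$ maps into $\R\times\R I_2$, an invariant subspace on which $\hB$ does not depend on $\omega$. Therefore no first or second moment of the squared returns depends on $\omega$.
\end{example}

\begin{remark}
Some restrictions remain. Eight moments of the noise $L$ are still used. For pure jump noise outside (f.2) we need (f.3). The aliasing condition in Theorem~\ref{th:main} concerns $\cC_\theta$ as well as $\cB_\theta$, whereas \cite{SS} and Theorem~\ref{th:unw} restrict only $\cB_\theta$. Our bounds on $r$ are larger than the two lags of \cite{SS}, and neither they nor the bounds on $\ell$ are optimized. We make no claim about efficiency or finite sample performance.
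\end{remark}

\appendix
\section{Proofs}

\subsection{Proof of Lemma~\ref{le:bounds}}

By \eqref{eq:volt}, $\tr V_s\ge\tr C+e^{-2s\|B\|_2}\tr Y_0\ge e^{-2s\|B\|_2}\tr v$, which is (a). The process $\tr V$ has finite variation. Its drift is at most $2\|B\|_2\tr V_s$, and its jumps are at most $\|A\|_2^2\|\Delta L_s\|^2\tr V_{s-}$. Hence
\[
\sup_{s\le t}\tr V_s\le e^{2t\|B\|_2}\tr v\prod_{s\le t}\big(1+\|A\|_2^2\|\Delta L_s\|^2\big).
\]
The $\bar p$-th moment of the product is $\exp\big(t\int((1+\|A\|_2^2\|x\|^2)^{\bar p}-1)\,\nu(\mathrm dx)\big)<\infty$. Together with \eqref{eq:kunita} this proves (b) for $p=\bar p$. Jensen's inequality gives the smaller exponents. \qed

\subsection{Proof of Lemma~\ref{le:mom}}

Let $f(g,v)$ be a polynomial of degree at most four, where the entries of $v$ count twice. With $z=v^{1/2}x$ put
\[
\cG f=\langle\nabla_vf,\cL_Bv+\beta\rangle+\frac{\sigma_W}2\langle\nabla_g^2f,v\rangle
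+\int\big(f(g+z,v+\cA(zz^*))-f(g,v)-\langle\nabla_gf,z\rangle\big)\nu(\mathrm dx).
\]
By Assumptions \textbf a we have $\int zz^*\nu(\mathrm dx)=\sigma_Lv$ and $\int zz^*\otimes zz^*\,\nu(\mathrm dx)=R_v:=3\rho\,\cS(v\otimes v)$, and terms of degree three in $z$ integrate to zero. Expanding gives
\begin{align*}
\cG v&=\cB v+\beta,\qquad\qquad\cG(gg^*)=\sigma v,\\
\cG(v\otimes v)&=(\cB v+\beta)\otimes v+v\otimes(\cB v+\beta)+\cA R_v\cA^*,\\
\cG(v\otimes gg^*)&=(\cB v+\beta)\otimes gg^*+\sigma\,v\otimes v+\cA R_v,\\
\cG(gg^*\otimes gg^*)&=6\sigma\,\cS(v\otimes gg^*)+R_v .
\end{align*}
For these $f$, It\^o's formula shows that $f(G_t,V_t)-\int_0^t\cG f(G_s,V_s)\dd s$ is a local martingale under $\PP_v$. Its supremum over bounded intervals is integrable by Lemma~\ref{le:bounds}(b) with $p=2$, so it is a martingale. The same holds for $t\ge t_0$ with $G_t-G_{t_0}$ in place of $G_t$.

Since $\cG\pi=\cM\pi$, we obtain $\E_v\pi(V_t)=e^{t\cM}\pi(v)$. Let $M,R,H,\Gamma$ belong to $\eta=\pi(v)$. Fix $j$, put $t_0=(j-1)\Delta$, and let $Z_t=(G_t-G_{t_0})(G_t-G_{t_0})^*$, so that $Z_{j\Delta}=X_j$. The formula for $\cG(gg^*)$ gives $\E_vX_j=k_j$. Define $N(t):\Sd\to\R\times\Sd$ by $N(t)U=\E_v[\langle Z_t,U\rangle(1,V_t)]$. The formulae for $\cG(gg^*)$ and $\cG(v\otimes gg^*)$ give $\dot N=\hB N+H$ with $N(t_0)=0$. Hence
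\[
N(t)=\int_{t_0}^te^{(t-s)\hB}H(s)\dd s .
\]
The last formula for $\cG$ now gives $\E_v[X_j\otimes X_j]=\int_{J_j}\big(R(t)+6\sigma\,\cS(\Pi N(t))\big)\dd t=k_{jj}$. For $i>j$, the Markov property gives $\E_v[X_i\mid\cF_{j\Delta}]=\sigma\int_{J_i}\Pi e^{(t-j\Delta)\hB}(1,V_{j\Delta})\dd t$. Therefore
\[
\E_v[X_i\otimes X_j]=\sigma\int_{J_i}\Pi e^{(t-j\Delta)\hB}N(j\Delta)\dd t=k_{ij},
\]
which completes the proof. \qed

\subsection{A small ball estimate for pure jump noise}

The matrix square root is not Lipschitz in a scale invariant sense. We use instead the inequality of Araki and Yamagami \cite[Theorem 1]{AY}, which states that $\||S|-|T|\|_{HS}\le\sqrt2\,\|S-T\|_{HS}$ for bounded operators on a Hilbert space, where $|S|=(S^*S)^{1/2}$. Let $(a_j)$ and $(b_j)$ be square summable sequences in $\R^d$. Taking $Sx=(\langle a_j,x\rangle)_j$ and $Tx=(\langle b_j,x\rangle)_j$, we obtain
\begin{equation}\label{eq:AY}
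\Big\|\Big(\sum_ja_ja_j^*\Big)^{1/2}-\Big(\sum_jb_jb_j^*\Big)^{1/2}\Big\|^2\le2\sum_j\|a_j-b_j\|^2 .
\end{equation}

\begin{lemma}\label{le:ball}
Let $L$ be as in (f.2). There is $\gamma_1=\gamma_1(\nu,d,\Delta)>0$ such that $\E_v\phi(\bG_1)\le c(\tr v)^{-\gamma_1}$ for all $v\succeq C$.
\end{lemma}

\begin{proof}
We may assume that $\tr v$ is large. Put $\varepsilon=(\tr v)^{-1/(4d+8)}$. Since $\phi(g)\le\varepsilon^2$ for $\|g\|>1/\varepsilon$, it suffices to bound $\PP_v(0<\|\bG_1\|\le1/\varepsilon)$ by a constant times a positive power of $\varepsilon$ that depends only on $\nu$ and $\Delta$.

We write $L=L^b+L^s$. If $f_\nu$ is bounded, let $L^b=L$, $L^s=0$ and $\alpha=0$. Otherwise let $L^b$ be the sum of the jumps of norm greater than $\varepsilon$. As $\nu$ is symmetric and $\E L_1=0$, the process $L^b$ is compound Poisson without drift, and $L^s$ is an independent martingale. By \eqref{eq:dens},
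\[
\varsigma:=\E\|L^s_1\|^2\le c\,\varepsilon^{2-\alpha}.
\]
A jump $x$ of $L^b$ has a density bounded by $c\,\varepsilon^{-d-2}$, and $\PP(\|x\|>1/\varepsilon)\le c\,\varepsilon^2$.

Consider first the event that $L^b$ has no jump in $(0,\Delta]$. If $f_\nu$ is bounded, then $\bG_1=0$ on this event. Otherwise its probability is $\exp(-\Delta\,\nu(\|x\|>\varepsilon))$, which is at most a positive power of $\varepsilon$ by \eqref{eq:dens}.

On the complementary event, let $\tau$ be the last jump time of $L^b$ in $(0,\Delta]$. For the rest of the proof we condition on the jump times of $L^b$ and on the path of $L$ before $\tau$. The remaining randomness consists of $x=\Delta L_\tau$ and the increments of $L^s$ after $\tau$. These are independent and keep their original laws. We have
\[
\bG_1=G_{\tau-}+z+\Xi(z),\qquad z=V_{\tau-}^{1/2}x,\qquad\Xi(z)=\int_\tau^\Delta(V^z_{t-})^{1/2}\dd L^s_t ,
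\]
where $V^z$ is the volatility driven by $L^s$ and started at time $\tau$ from $V_{\tau-}+Azz^*A^*$.

Fix $z,\tilde z\in\R^d$ and let $h(t)=\E\|(V^z_t)^{1/2}-(V_t^{\tilde z})^{1/2}\|^2$, which is bounded on $[\tau,\Delta]$ by Lemma~\ref{le:bounds}. By \eqref{eq:volt}, $V^z_t$ is the sum of a positive semidefinite matrix not depending on $z$ and of the outer squares of the vectors
\[
e^{(t-\tau)B}Az\qquad\text{and}\qquad e^{(t-u)B}A(V^z_{u-})^{1/2}\Delta L^s_u,\quad\tau<u\le t .
\]
Inequality \eqref{eq:AY} and the compensation formula give $h(t)\le c\|z-\tilde z\|^2+c\,\varsigma\int_\tau^th(u)\dd u$. By Gronwall's lemma, $h(t)\le c\|z-\tilde z\|^2$. The It\^o isometry then yields
\begin{equation}\label{eq:lip}
\E\|\Xi(z)-\Xi(\tilde z)\|^2\le c\,\varsigma\,\|z-\tilde z\|^2 .
\end{equation}
The constant does not depend on $v$, on $\varepsilon$ or on the conditioning.

We now use the standard decoupling by an independent copy. Let $\tilde x$ be a copy of $x$, independent of everything else, and let $\tilde z$ and $\tilde\bG_1$ be built from $\tilde x$ and the same $L^s$. Given $L^s$, the vectors $\bG_1$ and $\tilde\bG_1$ are independent and identically distributed. If both have norm at most $1/\varepsilon$, then either $\|z-\tilde z\|\le4/\varepsilon$, or $\|\Xi(z)-\Xi(\tilde z)\|\ge\|z-\tilde z\|/2>0$. Jensen's inequality, \eqref{eq:lip} and Chebyshev's inequality give
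\[
\PP(\|\bG_1\|\le1/\varepsilon)^2\le\PP\big(\|\bG_1\|\le1/\varepsilon,\ \|\tilde\bG_1\|\le1/\varepsilon\big)\le\PP(\|z-\tilde z\|\le4/\varepsilon)+c\,\varsigma .
\]
Let $e$ be a unit eigenvector for the largest eigenvalue of $V_{\tau-}$. By Lemma~\ref{le:bounds}(a), $\|z-\tilde z\|\ge c\,\varepsilon^{-2d-4}|\langle e,x-\tilde x\rangle|$. Given $\tilde x$, the event $\|z-\tilde z\|\le4/\varepsilon$ thus confines $x$ to a slab of width $c\,\varepsilon^{2d+3}$. This slab meets the ball of radius $1/\varepsilon$ in a set of volume at most $c\,\varepsilon^{d+4}$. The bounds on the density and the tail of $x$ give $\PP(\|z-\tilde z\|\le4/\varepsilon)\le c\,\varepsilon^2$. So the conditional probability of $\|\bG_1\|\le1/\varepsilon$ is at most $c\,\varepsilon^{1-\alpha/2}$, and the lemma follows.
\end{proof}

\end{document}
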